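\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Deal}{\textsc{SortAndDeal}}
\newcommand{\Clique}{\textsc{Clique}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{How Much Independence Does Stochastic Load Balancing Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic load balancing, jobs with random sizes are assigned to $m$ identical machines so as to minimize the expected maximum load. The constant-factor algorithm of Kleinberg, Rabani and Tardos, and the approximation schemes for exponential and Poisson jobs, all assume mutually independent sizes. We determine how much independence is needed.

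For $k$-wise independent sizes with arbitrary marginals we give an $O(x/\ln x)$-approximation, where $x=\max\{e,(\ln m)/k\}$. This is a constant when $k=\Omega(\log m)$. Conversely, for $k=o(\log m)$ there is no constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Under the randomized exponential time hypothesis, the ratio $\Theta(x/\ln x)$ is optimal for every $k\le \ln m/(\ln\ln m)^2$. In particular, the best ratio for arbitrarily correlated jobs is $\Theta(\log m/\log\log m)$, and pairwise independence does not improve it. The algorithm reads only the marginals, while the lower bounds hold even when the whole joint distribution is given and every size is $0$ or $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Makespan minimization is the problem of distributing $n$ jobs over $m$ identical machines so that the largest machine load is as small as possible. For known job sizes it has a polynomial-time approximation scheme (PTAS)~\cite{HS87}. In \emph{stochastic load balancing} the sizes are nonnegative random variables $X_1,\dots,X_n$. An assignment $\sigma:[n]\to[m]$ is fixed before they are drawn, and its cost is
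\[
 \cost(\sigma)=\E\Big[\max_{i\in[m]}\sum_{j:\sigma(j)=i}X_j\Big].
\]
We write $\OPT$ for the minimum cost.

Kleinberg, Rabani and Tardos~\cite{KRT00} found an $O(1)$-approximation for arbitrary distributions. Goel and Indyk~\cite{GI99} gave a PTAS for exponential jobs, and De, Khanna, Li and Nikpey~\cite{DKLN20} gave an efficient PTAS for Poisson jobs. Constant factors have since been obtained for unrelated machines~\cite{GKNS21} and for other norms of the load vector~\cite{Mol19,IS20}, and adaptive policies have also been studied~\cite{EGMMZ}. Each of these results assumes that the sizes are \emph{mutually independent}. This is a strong assumption: jobs that share users or data are correlated, and full independence of $n$ variables cannot be checked from a polynomial number of samples.

Much less is known without it. A uniformly random assignment is an $O(\log m/\log\log m)$-approximation for every joint distribution. Feuerstein \emph{et al.}~\cite{Feu17} studied explicitly listed scenarios on two machines. Alem\'an Espinosa \emph{et al.}~\cite{AGIOS26} recently obtained a constant factor for correlated jobs in a different model, where each job reserves two machines and chooses between them after all sizes are revealed. For the original problem it was, to our knowledge, open whether correlated jobs admit a constant factor, and no better guarantee than that of the random assignment was known under any weak form of independence.

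We measure independence in the usual way: the sizes are \emph{$k$-wise independent} if every $k$ of them are independent. Thus $k=1$ allows arbitrary correlation, and $k=n$ is the classical problem. Define
\[
 \Gamma(m,k)=\frac{x}{\ln x},\qquad\text{where}\quad x=\max\Big\{e,\frac{\ln m}{k}\Big\}.
\]
Our results identify $\Gamma(m,k)$ as the approximability of the problem.

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm $\Deal$ that, given $m$, $k$ and the marginal distributions of $k$-wise independent job sizes, outputs an assignment of expected cost $O(\Gamma(m,k))\cdot\OPT$.
\end{theorem}

In the next two theorems $k=k(m)$ is any positive integer function computable in time polynomial in $m$. Both hold for jobs of size $0$ or $1$ whose joint distribution is part of the input.

\begin{theorem}\label{thm:const}
For every $\alpha\ge1$ there is a constant $x_0$ with the following property. If $k(m)\le(\ln m)/x_0$ for all large $m$, then there is no randomized polynomial-time $\alpha$-approximation for $k$-wise independent jobs unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
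\end{theorem}

The randomized exponential time hypothesis (rETH) states that 3-SAT on $n$ variables has no bounded-error algorithm with running time $2^{o(n)}$.

\begin{theorem}\label{thm:tight}
There is an absolute constant $c_0>0$ with the following property. If $k(m)\le\ln m/(\ln\ln m)^2$ for all large $m$, then under rETH there is no randomized polynomial-time $c_0\Gamma(m,k)$-approximation for $k$-wise independent jobs.
\end{theorem}

Theorems~\ref{thm:alg} and~\ref{thm:const} locate the threshold for constant-factor approximation at $k=\Theta(\log m)$, regardless of the number of jobs. Theorems~\ref{thm:alg} and~\ref{thm:tight} give the optimal ratio below the threshold. For every constant $k$ that ratio is $\Theta(\log m/\log\log m)$, so no efficient algorithm beats the random assignment by more than a constant factor. The same holds when the input is a plain list of scenarios (Corollary~\ref{cor:scen}).

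One range is left open. For $\ln m/(\ln\ln m)^2<k=o(\ln m)$ we prove that the ratio is superconstant and at most $\Gamma(m,k)=O((\log\log m)^2)$, but we do not prove a matching lower bound. We also do not improve any ratio for fully independent jobs.

\subsection{Our techniques}\label{sec:techniques}

A single example explains the function $\Gamma$. Suppose every machine holds many jobs of size $1/k$, each present with a tiny probability, so that its mean load is $1$. Under full independence the maximum load is $\Theta(\Gamma(m,k))$. Under $k$-wise independence the first $k$ moments of every load are unchanged, but the load can be bounded by a constant. This happens only if the assignment groups the right jobs together. The algorithm shows that missing such a grouping costs at most a factor $O(\Gamma)$, and the reductions show that finding one is hard.

\paragraph{The algorithm.} We use the effective sizes of~\cite{KRT00}, but two steps of the classical analysis need independence.
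\begin{enumerate}
\item \emph{The upper bound on the cost.} A fixed assignment with balanced effective sizes can be very bad for correlated jobs. We sort the jobs by effective size and cut them into rounds of $m$, in the spirit of~\cite{ST93}, and we deal each round to the machines by a random permutation. The permutations supply all the independence that the upper bound needs.
\item \emph{The lower bound on $\OPT$.} An overflow caused by sizes larger than $2\tau/k$ has a witness of at most $k/2$ jobs, where $\tau$ is the target load. The second moment of the number of witnesses is therefore determined by the marginals. Counting witnesses in this way is familiar from work on limited independence~\cite{SSS95}. Smaller sizes are controlled only by their mean, and they account for the factor $\Gamma$.
\end{enumerate}

\paragraph{The lower bounds.} Both reductions use a $K$-wise independent random set that is always small, except that it equals one of a prescribed list of large sets with a controlled probability (Lemma~\ref{lem:trunc}). See~\cite{BGP12} for other extremal $k$-wise independent distributions.

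For Theorem~\ref{thm:const} we attach one such random set to each member of a set system, and we let a job be present only if it is selected in every set that contains it. Jobs from a common set can then share a machine safely, and jobs from unrelated sets cannot. This turns load balancing into set cover, once short cycles are removed by the deletion method~\cite{Erd59}.

For Theorem~\ref{thm:tight} the prescribed large sets are unions of cliques in a lexicographic power of a graph that is hard to color. Cliques were used to prove hardness of vector scheduling by Chekuri and Khanna~\cite{CK04}, and Sandeep~\cite{San21} amplified that gap with lexicographic products. Vector scheduling takes the \emph{worst} scenario, so one bad clique suffices there. We pay only for the average scenario, and the cliques must be invisible to all $k$-wise statistics. We therefore prove that a random clique of size $L$ lies inside any given dense set with probability $L^{-O(L)}$ (Lemma~\ref{lem:clique}), and we take many independent copies of the graph. An assignment that keeps a copy together contains a clique. An assignment that mixes copies behaves like one with independent jobs.

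\subsection{Organization}

Section~\ref{sec:pre} fixes the model and states the known results that we use. Section~\ref{sec:moments} contains our results on $k$-wise independent variables. Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:alg}. Section~\ref{sec:hard} proves Theorems~\ref{thm:const} and~\ref{thm:tight}.

\section{Preliminaries}\label{sec:pre}

The algorithm receives each marginal as a finite table. If $n\le m$, giving each job its own machine is optimal, so we may treat $m$ as given in unary. A randomized algorithm is an \emph{$\alpha$-approximation} if its output satisfies $\E_\sigma[\cost(\sigma)]\le\alpha\cdot\OPT$.

In the hard instances the joint distribution is given as follows. There is a list of independent random bit vectors, each described by an explicit table of rational probabilities, and each job size is a product of bits from distinct vectors. From this description one can compute marginals and draw samples in polynomial time.

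For $\theta>0$, the \emph{effective size} of a bounded random variable $Y\ge0$ is
\[
 \beta_\theta(Y)=\frac1\theta\ln\E\, e^{\theta Y}.
\]
It satisfies $\E Y\le\beta_\theta(Y)\le\sup Y$. We use Chebyshev's inequality in the following form.

\begin{proposition}\label{prop:second}
If $\Phi_1,\dots,\Phi_h\ge0$ are pairwise uncorrelated and not all of mean zero, then
\[
 \pr{\Phi_1=\dots=\Phi_h=0}\le\frac{\sum_i\E\,\Phi_i^2}{(\sum_i\E\,\Phi_i)^2}.
\]
\end{proposition}

Our reductions start from two consequences of the PCP theorem. The first is the reduction of Lund and Yannakakis~\cite{LY94} with constant parameters, which we recall in Appendix~\ref{app:cover}.

\begin{proposition}\label{prop:cover}
For every $g\ge2$ there are constants $\Delta$ and $D$ for which the following is NP-hard. Given an integer $\kappa$ and a set system in which every set has between $1$ and $D$ elements and every element lies in between $1$ and $\Delta$ sets, distinguish the case that some $\kappa$ sets cover all elements from the case that no $g\kappa$ sets do.
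\end{proposition}

\begin{proposition}\label{prop:color}
There are constants $\Delta$ and $\delta\in(0,1/3)$ for which the following is NP-hard. Given a graph $H$ with $N$ vertices and maximum degree at most $\Delta$, distinguish the case that $H$ is $3$-colorable from the case that every independent set of $H$ has at most $\delta N$ vertices.
\end{proposition}

\begin{proof}
It is NP-hard to distinguish $3$-colorable graphs $G$ of bounded degree from those in which every $3$-coloring has $\Omega(|V(G)|)$ monochromatic edges~\cite{Pet94,BOT02}. In the second case, every $3$-colorable induced subgraph misses $\Omega(|V(G)|)$ vertices. Let $H$ have vertex set $V(G)\times\mathbb Z_3$. Join $(v,a)$ to $(v,b)$ for $a\ne b$, and join $(u,a)$ to $(v,a)$ for $uv\in E(G)$. A proper coloring $\chi$ of $G$ gives the proper coloring $(v,a)\mapsto\chi(v)+a$ of $H$. An independent set of $H$ is a properly $3$-colored induced subgraph of $G$ of the same size.
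\end{proof}

\begin{remark}\label{rem:gap}
Suppose a randomized reduction produces an instance with $0/1$ sizes and a number $A\ge1$. Suppose that $\OPT\le A$ always holds for yes-inputs, and that $\OPT\ge8\alpha A$ holds with probability at least $4/5$ for no-inputs. Then an $\alpha$-approximation decides the input with bounded error. Indeed, on a yes-input it returns an assignment of cost at most $4\alpha A$ with probability at least $3/4$, and polynomially many samples estimate the cost of an assignment to within $1$.
\end{remark}

\section{Moment Results for $k$-wise Independent Jobs}\label{sec:moments}

This section has two parts. The first shows that limited independence is enough to force certain lower bounds on $\OPT$. The second constructs distributions with limited independence in which large loads do not occur.

\subsection{Large and medium sizes}

\begin{lemma}\label{lem:large}
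If the sizes are pairwise independent and $\tau\ge3\,\OPT>0$, then
$\sum_j\E\big[X_j\one{X_j>\tau}\big]\le2\,\OPT$.
\end{lemma}

\begin{proof}
Let $N$ count the jobs with $X_j>\tau$, and let $\lambda=\E N$. We may assume $\lambda>0$. Then $\pr{N>0}\ge\lambda^2/\E N^2\ge\lambda/(1+\lambda)$. Since $\OPT\ge\E\max_jX_j\ge\tau\pr{N>0}$, we get $\lambda\le1/2$. In every outcome,
\[
 \max_jX_j\ \ge\ \sum_jX_j\one{X_j>\tau}\Big(1-\sum_{i\ne j}\one{X_i>\tau}\Big).
\]
Taking expectations gives $\OPT\ge(1-\lambda)\sum_j\E[X_j\one{X_j>\tau}]$.
\end{proof}

\begin{lemma}\label{lem:medium}
Let $r\ge1$ be an integer with $\xi:=(\ln m)/r\ge30$, and let $\theta=r\ln\xi$. Suppose the sizes are $2r$-wise independent and $\tau>2\,\OPT$. Then the variables $Z_j=(X_j/\tau)\one{\tau/r<X_j\le\tau}$ satisfy $\sum_j\beta_\theta(Z_j)<7m$.
\end{lemma}

\begin{proof}
Suppose not, and fix an optimal assignment. On each machine, greedily collect jobs into disjoint \emph{packs} whose effective sizes $\beta_\theta(Z_j)$ sum to a number in $[3,4)$. Each machine has less than $3$ left over, so there are at least $m$ packs. Keep exactly $m$ of them.

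Let $\tilde Z_j$ be fully independent variables with the same marginals as the $Z_j$. Fix a pack $P$, and put $\tilde W=\sum_{j\in P}\tilde Z_j$ and $\pi=\mathbf{Pr}[\tilde W\ge1]$. We first show, as in~\cite{KRT00}, that
\begin{equation}\label{eq:pi}
 \pi>e^{-2\theta}/2 .
\end{equation}
Expose the terms of $\tilde W$ in order, and start a new piece whenever the current piece reaches $1$. Every piece has sum less than $2$, and given the past it is completed with probability at most $\pi$. Hence $\mathbf{Pr}[\tilde W\ge2s]\le\pi^s$ for all integers $s\ge0$. If \eqref{eq:pi} failed, then
\[
 e^{3\theta}\le\E\, e^{\theta\tilde W}\le\sum_{s\ge0}e^{2\theta(s+1)}\pi^s\le2e^{2\theta},
\]
which is false because $\theta>1$.

Let $\Phi_P$ be the number of sets $T\subseteq P$ with $|T|\le r$ such that $Z_j>0$ for all $j\in T$ and $\sum_{j\in T}Z_j\ge1$. Every nonzero $Z_j$ exceeds $1/r$, so $\Phi_P>0$ exactly when $\sum_{j\in P}Z_j\ge1$. Each $\Phi_P$ is a sum of functions of at most $r$ jobs. By $2r$-wise independence, all first and second moments of the $\Phi_P$, including mixed ones, can be computed with $\tilde Z$ in place of $Z$. Thus the $\Phi_P$ are uncorrelated and $\E\,\Phi_P\ge\pi$. If $\tilde N$ is the number of nonzero $\tilde Z_j$ in $P$, then $\E\tilde N\le r\sum_{j\in P}\E Z_j\le4r$, and so
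\[
 \E\,\Phi_P^2\le\E\,4^{\tilde N}\le e^{3\E\tilde N}\le e^{12r}.
\]
By Proposition~\ref{prop:second} and \eqref{eq:pi}, all the $\Phi_P$ vanish with probability at most
\[
 \frac{4e^{12r+4\theta}}{m}=4e^{r(12+4\ln\xi-\xi)}\le4e^{-4}<\frac12 .
\]
Whenever some $\Phi_P$ is positive, some machine has load at least $\tau$. Therefore $\OPT\ge\tau/2$, a contradiction.
\end{proof}

\subsection{Truncation and planting}

We call a random subset of a set $V$ \emph{$K$-wise independent with density $p$} if it contains each $T\subseteq V$ with $|T|\le K$ with probability exactly $p^{|T|}$. Equivalently, its indicator variables are $K$-wise independent with mean $p$.

\begin{lemma}\label{lem:trunc}
Let $K\ge1$, let $V$ be a set of size $n\ge2K$, and let $p=K/n$. Let $\mathcal A$ be a list of $M\ge0$ subsets of $V$, each of size at most $s$, and put $w=2^{-s-1}(p/4)^K$. There is a $K$-wise independent random subset of $V$ with density $p$ such that:
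\begin{enumerate}
\item it always has at most $10K$ elements or belongs to $\mathcal A$;
\item it equals each member of $\mathcal A$ with probability at least $w/M$.
\end{enumerate}
Its table can be computed in time polynomial in $n$, $s$, $M$ and the number of subsets of $V$ of size at most $10K$.
\end{lemma}

\begin{proof}
For $A\subseteq V$ define a signed measure on the subsets of $V$ by
\[
 I_A(S)=\sum_{U:\ S\subseteq U\subseteq A,\ |U|\le K}(-1)^{|U|-|S|}.
\]
It vanishes unless $S\subseteq A$ and $|S|\le K$, and $|I_A(S)|\le2^{|A|-|S|}$. Exchanging the order of summation gives
\begin{equation}\label{eq:interp}
 \sum_{S\supseteq T}I_A(S)=\one{T\subseteq A}\qquad\text{whenever }|T|\le K .
\end{equation}
So $I_A$ has the same moments of order at most $K$ as the point mass at $A$. Let $B(S)=p^{|S|}(1-p)^{n-|S|}$ be the product measure, and define
\[
 P(S)=B(S)\one{|S|\le10K}+\sum_{|A|>10K}B(A)I_A(S)-\frac wM\sum_{A\in\mathcal A}I_A(S)+\frac wM\sum_{A\in\mathcal A}\one{S=A}.
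\]
The last two terms are omitted if $M=0$. By \eqref{eq:interp}, $\sum_{S\supseteq T}P(S)=p^{|T|}$ for all $|T|\le K$. The case $T=\emptyset$ says that $P$ has total mass $1$.

Everything follows once we show that the first three terms have a nonnegative sum. Only $|S|\le K$ needs checking. Since $p\le1/2$, the first term is at least $p^{|S|}(1-p)^n\ge p^{|S|}4^{-K}$. If $Y$ is binomial with parameters $n-|S|$ and $p$, the second term has absolute value at most
\[
 p^{|S|}\,\E\big[2^Y\one{Y>9K}\big]\le p^{|S|}2^{-9K}\,\E\,4^Y\le p^{|S|}(e^3/512)^K\le\tfrac12p^{|S|}4^{-K}.
\]
The third has absolute value at most $w2^s\le\frac12p^{|S|}4^{-K}$. This proves nonnegativity. Finally, the second term depends only on $|S|$ and can be computed by summing over $|A|$, which gives the running time.
\end{proof}

\section{The Approximation Algorithm}\label{sec:alg}

\subsection{Dealing jobs in rounds}

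Given an order of the jobs, append jobs of size $0$ until their number is a multiple of $m$, and cut the sequence into consecutive \emph{rounds} $G_1,G_2,\dots$ of $m$ jobs. To \emph{deal} the jobs is to assign each round to the machines by a uniformly random bijection, independently for different rounds.

\begin{lemma}\label{lem:deal}
The following hold for every joint distribution of the sizes.
\begin{enumerate}
\item For $m\ge3$, dealing in any order has expected cost at most $\frac{2\ln m}{\ln\ln m}\OPT$.
\item Let $\theta>0$, let the sizes $Y_j$ lie in $[0,1]$, and let $\beta_j=\beta_\theta(Y_j)$. Dealing in nonincreasing order of $\beta_j$ has expected cost at most $\frac{\ln m}\theta+1+\frac1m\sum_j\beta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the sizes $y_j$, and let $L_i$ be the load of machine $i$. Each machine receives an independent uniform job from each round. By Jensen's inequality, for every $\theta>0$,
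\begin{equation}\label{eq:deal}
 \E_\sigma\max_iL_i\le\frac1\theta\ln\sum_i\E_\sigma e^{\theta L_i}
 =\frac{\ln m}\theta+\frac1\theta\sum_g\ln\Big(\frac1m\sum_{j\in G_g}e^{\theta y_j}\Big).
\end{equation}

For the first claim let $\Lambda=\max\{\max_jy_j,\frac1m\sum_jy_j\}$. This is a lower bound on the maximum load of every assignment, and we may assume it is positive. Take $\theta=(\ln\ln m)/\Lambda$. By convexity, $e^{\theta y_j}-1\le(y_j/\Lambda)\ln m$. Using $\ln u\le u-1$, the sum over $g$ in \eqref{eq:deal} is at most $\ln m$. So \eqref{eq:deal} is at most $2\Lambda\ln m/\ln\ln m$, and $\E\Lambda\le\OPT$.

For the second claim, average \eqref{eq:deal} over the sizes and apply Jensen's inequality to each logarithm separately. This uses only the marginals, and round $g$ contributes at most $\max_{j\in G_g}\beta_j$. That maximum is at most $1$ for the first round. For every later round it is at most the average of $\beta_j$ over the preceding round.
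\end{proof}

\subsection{The algorithm}

Let $\mu=\sum_j\E X_j$, which we may assume is positive. Note that $\mu/m\le\OPT\le\mu$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
$\Deal(m,k,\text{marginals of }X_1,\dots,X_n)$
\begin{enumerate}
\item Let $r=\min\{\lfloor k/2\rfloor,\lfloor(\ln m)/30\rfloor\}$. If $r=0$, deal the jobs in any order and stop.
\item Let $\xi=(\ln m)/r$ and $\theta=r\ln\xi$.
\item For each $\tau=2^i\mu/m$ with $0\le i\le\lceil\log_2(6m)\rceil$, let $Y_j=(X_j/\tau)\one{X_j\le\tau}$ and compute
\[
 F(\tau)=\tau\Big(\frac{\ln m}\theta+1+\frac1m\sum_j\beta_\theta(Y_j)\Big)+\sum_j\E\big[X_j\one{X_j>\tau}\big].
\]
\item Choose the $\tau$ that minimizes $F(\tau)$, and deal the jobs in nonincreasing order of $\beta_\theta(Y_j)$.
\end{enumerate}}}
\medskip

It suffices to compute effective sizes to within $1/n$, since this changes the bounds below by $O(\tau)$. We ignore this error. The running time is polynomial.

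\subsection{Proof of Theorem~\ref{thm:alg}}

If $r=0$, then $k=1$ or $m<e^{30}$. For bounded $m$ every assignment is an $O(1)$-approximation, because its cost is at most $\mu$. For $k=1$ and large $m$, the first part of Lemma~\ref{lem:deal} gives the theorem.

Now let $r\ge1$. Write $X_j=\tau Y_j+X_j\one{X_j>\tau}$, and charge the second terms in full to the maximum load. The second part of Lemma~\ref{lem:deal} shows that the expected cost is at most $\min_\tau F(\tau)$.

One of the candidates satisfies $3\,\OPT\le\tau\le6\,\OPT$. For this $\tau$ write $Y_j=U_j+Z_j$, where $U_j=(X_j/\tau)\one{X_j\le\tau/r}$ and $Z_j$ is as in Lemma~\ref{lem:medium}. At most one of $U_j,Z_j$ is nonzero, so
\[
 \E\, e^{\theta Y_j}=\E\, e^{\theta U_j}+\E\, e^{\theta Z_j}-1\le\E\, e^{\theta U_j}\cdot\E\, e^{\theta Z_j}.
\]
Hence $\beta_\theta(Y_j)\le\beta_\theta(U_j)+\beta_\theta(Z_j)$. Since $0\le U_j\le1/r$, convexity gives $e^{\theta U_j}-1\le rU_je^{\theta/r}=r\xi U_j$. Therefore
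\[
 \sum_j\beta_\theta(U_j)\le\frac\xi{\ln\xi}\sum_j\E U_j\le\frac\xi{\ln\xi}\cdot\frac\mu\tau\le\frac\xi{\ln\xi}\cdot\frac m3 .
\]
We have $(\ln m)/\theta=\xi/\ln\xi$. Lemmas~\ref{lem:large} and~\ref{lem:medium} now give
\[
 F(\tau)\le6\,\OPT\Big(\frac43\cdot\frac\xi{\ln\xi}+8\Big)+2\,\OPT=\Big(\frac{8\xi}{\ln\xi}+50\Big)\OPT .
\]
Finally $\xi\le\max\{3(\ln m)/k,60\}$, so $\xi/\ln\xi=O(\Gamma(m,k))$. \qed

\begin{remark}
The bound $\min_\tau F(\tau)$ on the expected cost holds for every joint distribution with the given marginals. So if $\Deal$ is run with $k\ge\ln m$, its expected cost under \emph{arbitrary} correlations is within a constant factor of the optimum for independent jobs with the same marginals. This is a bound on the price of correlations in the sense of~\cite{ADSY12}, for randomized assignments.
\end{remark}

\section{Hardness of Approximation}\label{sec:hard}

All jobs in this section have size $0$ or $1$. We call a job \emph{active} when its size is $1$.

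\subsection{Proof of Theorem~\ref{thm:const}}

Let $L=\lceil320\alpha\rceil$ and $g=4L^2$. Take an instance of Proposition~\ref{prop:cover} with $n$ elements, where $n$ is large. We may assume $n/D\le\kappa\le n$, since otherwise the answer is immediate. In this subsection, constants may depend on $L$.

The first step is to remove short cycles from the set system. In the new system we call the elements \emph{items} and the sets \emph{groups}. A \emph{$2$-cycle} is a pair of items with two common groups. A \emph{triangle} consists of three items and three distinct groups, one containing each pair of the items. Two items are \emph{disjoint} if they have no common group.

\begin{lemma}\label{lem:girth}
Let $m=\kappa n$. There are constants $D'$ and $\eta>0$, and a randomized polynomial-time construction of a system of items and groups, with the following properties.
\begin{enumerate}
\item Every item lies in between $1$ and $\Delta$ groups, every group has at most $D'$ items, and there are no $2$-cycles or triangles.
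\item For a yes-input, some $m$ groups cover all items.
\item For a no-input, with probability at least $4/5$, every collection of at most $L^2m$ groups misses at least $\eta m/4$ items.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:konig}
In a system without $2$-cycles or triangles, a set $\mathcal I$ of items that does not contain $L$ pairwise disjoint items can be covered by $L^2$ groups.
\end{lemma}

We prove the theorem from these two lemmas and then prove the lemmas.

\paragraph{The instance.} There are $m$ machines. Let $k=k(m)$, $K=2k$ and $F=k\lceil16L\Delta D'/\eta\rceil$. Replace each item by $F$ jobs, each belonging to all the groups of that item. For every group, pad its jobs with dummies to a set of size $D'F$. Then draw a random subset of it from Lemma~\ref{lem:trunc} with an empty list $\mathcal A$, independently for different groups. The density $q=K/(D'F)\le1/2$ is a constant. A job is active if it is selected in \emph{all} of its groups.

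Call a set of jobs \emph{$t$-thin} if it has at most $t$ jobs in each group. The jobs of a $K$-thin set are independent, since the probability that any subset of them is active factors over the groups and then over the jobs. In particular the sizes are $k$-wise independent. Each job is active with probability at least $q^\Delta$. We set $x_0=2\Delta L\ln(1/q)$. Each table has at most $2^{D'F}=2^{O(k)}$ entries, so the reduction runs in polynomial time.

\paragraph{Yes-inputs.} Give one machine to each group of a cover, and send each job to the machine of a group that contains it. At most $10K$ jobs of a group are ever active, so $\OPT\le20k$.

\paragraph{No-inputs.} Assume the third property of Lemma~\ref{lem:girth} holds, and fix an assignment. We show that its cost is at least $Lk/2$. If some machine holds $Lk/q^\Delta$ or more jobs, its mean load is at least $Lk$. So assume that none does.

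Call a machine \emph{rich} if it holds a $k$-thin set of $Lk$ jobs, and \emph{poor} otherwise. Say that an item is \emph{present} on a machine if at least $k$ of its jobs are there. A poor machine has two properties.
\begin{itemize}
\item Its present items can be covered by $L^2$ groups. Otherwise Lemma~\ref{lem:konig} gives $L$ pairwise disjoint present items, and $k$ jobs from each of them form a $k$-thin set.
\item It holds at most $2L\Delta D'k$ jobs of items that are not present. To see this, take a maximal $k$-thin set $T$ on the machine, so $|T|<Lk$. Fewer than $L\Delta$ groups contain $k$ jobs of $T$, and every other job on the machine lies in one of these groups. The groups contain at most $L\Delta D'$ items, and an item that is not present contributes fewer than $k$ jobs.
\end{itemize}
The covers from the first property use at most $L^2m$ groups in total. So at least $\eta m/4$ items are present on no poor machine. These items have at least $\eta mF/4$ jobs. By the second property, at most $2L\Delta D'km\le\eta mF/8$ of those jobs are on poor machines. Rich machines therefore hold at least $\eta mF/8\ge\eta mk/8$ jobs. Each holds fewer than $Lk/q^\Delta$, so there are $\Omega(m)$ rich machines.

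On each rich machine $i$ fix a $k$-thin set $T_i$ of $Lk$ jobs, and let $\Phi_i$ indicate that all of $T_i$ is active. Then $\E\,\Phi_i\ge q^{\Delta Lk}\ge m^{-1/2}$, because $k\le(\ln m)/x_0$. The union of two sets $T_i$ is $K$-thin, so the $\Phi_i$ are pairwise independent. By Proposition~\ref{prop:second}, all of them vanish with probability $O(m^{-1/2})$. Hence the cost is at least $Lk/2\ge8\alpha\cdot20k$, and Remark~\ref{rem:gap} completes the proof. \qed

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
Put $\eta=2^{-\Delta}/D$, $C=\lceil16\Delta/\eta\rceil$ and $D'=\lceil100\Delta CD/\eta\rceil$. The groups are the pairs $(S,i)$, where $S$ is an original set and $i\in[n]$. For each element $u$ create $Cn$ items. For each $S\ni u$, each of these items chooses $i\in[n]$ uniformly and independently and joins the group $(S,i)$. There are $Cn^2$ items and at most $\Delta n^2$ groups. Finally, delete every item that lies in a group with more than $D'$ items, on a $2$-cycle, or on a triangle.

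The first property holds by construction. For the second, take all $n$ copies of each set in a cover.

For the third, fix a collection of at most $L^2m=g\kappa n/4$ groups. At most $g\kappa/2$ original sets have $n/2$ or more copies in the collection. These sets miss at least $g\kappa/2\ge n/D$ elements, since otherwise they could be extended to a cover by $g\kappa$ sets. Each item of a missed element avoids the collection with probability at least $2^{-\Delta}$, independently. By the Chernoff bound, at least $\eta Cn^2/2$ items avoid it, except with probability $e^{-\eta Cn^2/8}\le e^{-2\Delta n^2}$. There are at most $2^{\Delta n^2}$ collections, so with probability $1-o(1)$ this holds for all of them.

It remains to count the deleted items. Each group of a given item contains at most $CD$ other items in expectation. So the item lies in an overfull group with probability at most $\Delta CD/D'\le\eta/100$. Next, the groups of a $2$-cycle or triangle are copies of distinct original sets, because an item joins only one copy of each set. A given item thus has $O(n)$ potential $2$-cycles, each present with probability $n^{-2}$, and $O(n^2)$ potential triangles, each present with probability $n^{-3}$. For large $n$, the expected number of deleted items is at most $\eta Cn^2/50$. By Markov's inequality it exceeds $\eta Cn^2/4$ with probability at most $0.08$. Otherwise every collection still misses at least $\eta Cn^2/4\ge\eta m/4$ items.
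\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:konig}]
Take a maximal family of pairwise disjoint items in $\mathcal I$. It has fewer than $L$ members. For a member $e$, let $U_e$ be the set of groups of $e$ that contain another item of $\mathcal I$, and choose one such item for each group in $U_e$. The chosen items are distinct and pairwise disjoint, as otherwise two of them would form a $2$-cycle or a triangle with $e$. Hence $|U_e|<L$. By maximality, the sets $U_e$ together with one group of each member $e$ cover $\mathcal I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

Let $H=(V,E)$ be an instance of Proposition~\ref{prop:color} with $|V|=N$ large. We may assume $E\neq\emptyset$. Define the absolute constants
\[
 \gamma=\frac{1/3-\delta}4,\qquad\lambda=\delta+3\gamma<\frac13,\qquad a=\Big\lceil\log_2\frac1\gamma\Big\rceil,\qquad b=\frac\gamma{2\Delta}.
\]
In the \emph{lexicographic power} $H^d$, the vertices are the words in $V^d$. Two words are adjacent if their letters at the first position where they differ are adjacent in $H$. The \emph{density} of $S\subseteq V^d$ is $|S|/N^d$.

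For $\ell$ a power of two, the following procedure $\Clique(d,\ell)$ returns a random clique of $H^d$ with at most $\ell$ vertices.
\begin{itemize}
\item If $\ell=1$ or $d=0$, return a single uniformly random word of $V^d$.
\item Otherwise toss a fair coin. On heads, choose a uniform $v\in V$ and prepend $v$ to every word of $\Clique(d-1,\ell)$. On tails, choose a uniform edge $uv\in E$ and run $\Clique(d-1,\ell/2)$ twice independently. Prepend $u$ to the words of the first run and $v$ to those of the second, and return the union.
\end{itemize}

\begin{lemma}\label{lem:clique}
Suppose every independent set of $H$ has at most $\delta N$ vertices. Let $L$ be a power of two, and let $S\subseteq V^t$ have density at least $\lambda^tL^a$. Then with probability at least $(b\lambda^2)^{tL}$, the output of $\Clique(t,L)$ has exactly $L$ words and is contained in $S$.
\end{lemma}

We prove the lemma at the end of this subsection.

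\paragraph{Parameters.} Fix a constant $\varepsilon\in(0,1/2]$, small enough that under rETH the problem of Proposition~\ref{prop:color} has no randomized algorithm with running time $2^{O(N^\varepsilon)}$. Such an $\varepsilon$ exists because the reduction from 3-SAT has polynomial size. Let
\[
 m=\lceil\exp(N^\varepsilon)\rceil,\qquad k=k(m),\qquad x=(\ln m)/k\ge(\ln\ln m)^2 .
\]
Let $L$ be the largest power of two that is at most $cx/\ln x$, where $c\in(0,1)$ is a small absolute constant. Since $x\to\infty$, we have $L\ge2$ for large $N$. Let $t\ge2$ be the least integer with $(3\lambda)^t\le1/(16L^{a+1})$, so $t=O(\ln L)$. Put
\[
 Q=3^t,\qquad n_0=N^t,\qquad K=4k,\qquad p=\frac K{n_0},\qquad\rho_0=\frac1{8QL},\qquad R=\Big\lfloor\frac mQ\Big\rfloor .
\]
The choice of $t$ gives $\lambda^tL^a\le\rho_0/2$. Since $Lk\le\ln m\le2\sqrt N$ and $n_0/Q\ge(N/3)^2$, we also have $Lk\le\rho_0n_0/2$ for large $N$.

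We have $tLk=O(c\ln m)$ with an absolute implied constant. Moreover $\ln N\le\varepsilon^{-1}\ln\ln m\le\varepsilon^{-1}\sqrt x$, so $kt\ln N=O(\varepsilon^{-1}\ln m\cdot\ln x/\sqrt x)=o(\ln m)$. We can therefore choose $c$ so that, for large $N$,
\begin{equation}\label{eq:small}
 \text{each quantity below of the form }\exp\big(O(tLk+kt\ln N)\big)\text{ is at most }m^{1/10}.
\end{equation}

\paragraph{The planted sets.} A \emph{trial} is the union of $k$ independent outputs of $\Clique(t,L)$. Let $\pi=(b\lambda^2)^{tLk}$, and let $\mathcal A$ be a list of $M=\lceil(n_0+5)/\pi\rceil$ independent trials. By \eqref{eq:small}, $M\le m^{1/10}$. We claim that for a no-input, with probability at least $0.99$,
\begin{equation}\label{eq:hit}
 \text{every $S\subseteq V^t$ of density at least $\rho_0$ contains a member of $\mathcal A$ of size exactly $Lk$.}
\end{equation}
Fix $S$, and generate the $k$ cliques of a trial one at a time. Removing the earlier cliques from $S$ leaves density at least $\rho_0/2\ge\lambda^tL^a$. Applying Lemma~\ref{lem:clique} to what is left at each step, we find that a trial is a subset of $S$ of size $Lk$ with probability at least $\pi$. All $M$ trials fail with probability at most $e^{-n_0-5}$. A union bound over the $2^{n_0}$ sets $S$ proves the claim.

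\paragraph{The instance.} There are $m$ machines and $R$ \emph{blocks} of jobs, each block being a copy of $V^t$. The active jobs of each block are drawn from Lemma~\ref{lem:trunc} with the list $\mathcal A$ and $s=Lk$, independently for different blocks. The sizes are $K$-wise independent. More strongly, any set of jobs with at most $K$ members in each block is independent. By \eqref{eq:small}, the number $w=2^{-Lk-1}(p/4)^K$ is at least $m^{-1/10}$, and the table has at most $M+(n_0+1)^{10K}\le m$ entries. So the reduction takes time polynomial in $m$, which is $2^{O(N^\varepsilon)}$.

\paragraph{Yes-inputs.} Apply a proper $3$-coloring of $H$ to each letter. This properly colors $H^t$ with $Q$ colors. Use one machine for each pair of a block and a color. A member of $\mathcal A$ is a union of $k$ cliques, so it puts at most $k$ jobs on any machine. Every other outcome of a block has at most $10K$ active jobs. Thus $\OPT\le40k$.

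\paragraph{No-inputs.} Assume \eqref{eq:hit} and fix an assignment. We show that its cost is at least $Lk/2$. If some machine holds $Ln_0$ or more jobs, its mean load is at least $LK$. So assume that none does.

Call a machine \emph{heavy} if it holds at least $n_0/(4Q)$ jobs. Since $R\ge m/(2Q)$, the other machines hold at most half of the $Rn_0$ jobs. So there are at least $R/(2L)$ heavy machines. Let
\[
 z=\Big\lfloor\frac{n_0}{4QLk}\Big\rfloor\ge\frac{n_0}{8QLk}.
\]
Call a heavy machine \emph{concentrated} if it holds more than $kz$ jobs of a single block, and \emph{spread} otherwise. At least $R/(4L)$ machines are of one of these two kinds.

\medskip
\noindent\textbf{Case 1: at least $R/(4L)$ machines are concentrated.} Each of them holds a subset of some block of density at least $kz/n_0\ge\rho_0$. A block has at most $1/\rho_0$ disjoint subsets of this density. By \eqref{eq:hit}, there are at least $\rho_0R/(4L)$ distinct blocks in which some member of $\mathcal A$ of size $Lk$ lies entirely on one machine. In each such block, independently, that member is the active set with probability at least $w/M\ge m^{-1/5}$. By \eqref{eq:small}, $\rho_0R/(4L)\ge m/(64Q^2L^2)\ge m^{9/10}$. So with probability $1-o(1)$ some machine has load at least $Lk$.

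\medskip
\noindent\textbf{Case 2: at least $R/(4L)$ machines are spread.} For a spread machine $i$, list its jobs block by block. Cut the first $Lkz$ of them into $Lk$ consecutive segments of $z$ jobs. Let $\Phi_i$ be the product, over these segments, of the number of active jobs in the segment. If $\Phi_i>0$, then machine $i$ has load at least $Lk$.

A block has at most $kz$ jobs on the machine, so it meets at most $k+1\le2k$ segments. Hence every monomial of $\Phi_i\Phi_{i'}$, including the case $i=i'$, involves at most $4k=K$ jobs of each block. The first and second moments of the $\Phi_i$ are therefore the same as for fully independent jobs. Since $1/(2QL)\le zp\le1$, the $\Phi_i$ are uncorrelated, with
\[
 \E\,\Phi_i=(zp)^{Lk},\qquad\E\,\Phi_i^2\le\big(zp+(zp)^2\big)^{Lk}\le(2zp)^{Lk}.
\]
By Proposition~\ref{prop:second} and \eqref{eq:small}, all of them vanish with probability at most
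\[
 \frac{4L}R\Big(\frac2{zp}\Big)^{Lk}\le\frac{8QL\,(4QL)^{Lk}}m\le m^{-9/10}.
\]

In both cases the cost is at least $Lk/2$. By Remark~\ref{rem:gap}, an $(L/640)$-approximation would decide the input in randomized time $2^{O(N^\varepsilon)}$, contradicting rETH. Since $L\ge\frac c2\Gamma(m,k)$, the theorem holds with $c_0=c/1280$. \qed

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Write $\vartheta(d,\ell)=\lambda^d\ell^a$. We prove the following by induction on $d\le t$. If $\ell$ is a power of two and $S\subseteq V^d$ has density $\rho\ge\vartheta(d,\ell)$, then $\Clique(d,\ell)$ returns $\ell$ words of $S$ with probability at least
\begin{equation}\label{eq:ind}
 \rho\,\big(b^d\lambda^{2t}\big)^{\ell-1}.
\end{equation}
For $d=t$ and $\ell=L$ this gives the lemma, because $\rho\ge\lambda^t\ge(b\lambda^2)^t$.

If $\ell=1$, the probability is exactly $\rho$. If $d=0$ and $\ell\ge2$, the hypothesis $\rho\ge\ell^a$ cannot hold. So let $d\ge1$ and $\ell\ge2$. For $v\in V$ let $\rho_v$ be the density of $\{y\in V^{d-1}:vy\in S\}$, and set
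\[
 U=\{v:\rho_v\ge\vartheta(d-1,\ell/2)\},\qquad W=\{v:\rho_v\ge\vartheta(d-1,\ell)\}\subseteq U .
\]

Suppose first that $|U|\ge(\delta+\gamma)N$. Deleting one endpoint of each edge inside $U$ leaves an independent set, so $U$ spans at least $\gamma N$ edges. Since $|E|\le\Delta N$, the procedure tosses tails and picks such an edge $uv$ with probability at least $\gamma/(2\Delta)=b$. Both $\rho_u$ and $\rho_v$ are at least $\lambda^t$. By induction, the success probability is at least
\[
 b\,\lambda^{2t}\big(b^{d-1}\lambda^{2t}\big)^{\ell-2}\ge\big(b^d\lambda^{2t}\big)^{\ell-1},
\]
which is at least \eqref{eq:ind}.

Suppose now that $|U|<(\delta+\gamma)N$. We have $\vartheta(d-1,\ell/2)=2^{-a}\vartheta(d-1,\ell)\le\gamma\,\vartheta(d-1,\ell)$ and $\vartheta(d-1,\ell)\le\rho/\lambda$. Bounding the vertices in $U\setminus W$ and those outside $U$ separately gives
\[
 \frac1N\sum_{v\notin W}\rho_v\le(\delta+\gamma)\,\vartheta(d-1,\ell)+\vartheta(d-1,\ell/2)\le\frac{\delta+2\gamma}\lambda\,\rho\le(1-\gamma)\rho .
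\]
Thus $\frac1N\sum_{v\in W}\rho_v\ge\gamma\rho$. By induction, the procedure tosses heads and succeeds with probability at least
\[
 \frac1{2N}\sum_{v\in W}\rho_v\big(b^{d-1}\lambda^{2t}\big)^{\ell-1}\ge\frac\gamma2\,\rho\,\big(b^{d-1}\lambda^{2t}\big)^{\ell-1}.
\]
This is at least \eqref{eq:ind}, because $\gamma/2\ge b\ge b^{\ell-1}$.
\end{proof}

\begin{corollary}\label{cor:scen}
Suppose the joint distribution is given as an explicit list of equally likely scenarios. Under rETH, the best ratio achievable in randomized polynomial time is $\Theta(\log m/\log\log m)$.
\end{corollary}

\begin{proof}
The upper bound is the first part of Lemma~\ref{lem:deal}. For the lower bound, take the instance above with $k=1$, and let $n$ be its number of jobs. Replace the distribution by $O(n^3\ln m)$ independent samples. Loads lie in $[0,n]$ and there are $m^n$ assignments. By Hoeffding's inequality and a union bound, with probability $0.99$ the cost of every assignment changes by at most $1$. For a yes-input, the assignment above has maximum load at most $40$ in every sample. The gap of $\Omega(L)=\Omega(\log m/\log\log m)$ is therefore preserved.
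\end{proof}

\appendix

\section{Set Cover with Bounded Parameters}\label{app:cover}

We recall the standard proof of Proposition~\ref{prop:cover}. A label cover instance consists of a bipartite graph $(U,W,E)$, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\pi_e:\Sigma_U\to\Sigma_W$ for each edge. A labeling satisfies $e=uw$ if $\pi_e$ sends the label of $u$ to the label of $w$. For every $s>0$ it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than an $s$ fraction of the edges. This holds with constant alphabets and biregular graphs of constant degree~\cite{Raz98,Fei98}. By duplicating vertices we may assume $|U|=|W|$.

Take $s<1/(128g^2)$ and $\kappa=|U|+|W|$. The elements are the pairs $(e,z)$ with $e\in E$ and $z\in\{0,1\}^{\Sigma_W}$. For $u\in U$ and $a\in\Sigma_U$, the set $(u,a)$ contains the pairs $(e,z)$ with $e\ni u$ and $z_{\pi_e(a)}=1$. For $w\in W$ and $b\in\Sigma_W$, the set $(w,b)$ contains the pairs with $e\ni w$ and $z_b=0$. Set sizes and element frequencies are positive and bounded by constants. A satisfying labeling gives a cover with $\kappa$ sets.

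Conversely, suppose there is a cover with $g\kappa$ sets, and view it as a list of labels at each vertex. For an edge $e=uw$, let $z$ be the indicator vector of the list at $w$. The element $(e,z)$ must be covered from $u$, so the two lists contain a pair of labels that satisfies $e$. On each side, at most a quarter of the vertices have more than $8g$ labels. So at least half of the edges have two lists of size at most $8g$. Choosing a random label from each nonempty list satisfies at least a $1/(128g^2)>s$ fraction of the edges in expectation. Hence no such cover exists for a no-instance. \qed

\end{document}
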